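# Violating the winding number maximally for any simple group and any genus

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $n$-point functions of spectrally flowed fields in the WZW model of an arbitrary simple Lie algebra, on a worldsheet of genus $g$. For generic spins, we determine exactly which total windings admit a conformal block. For strings in AdS$_3$ at fixed twist, the sharp bound is $|\Delta\omega|\le n+g-2$. We then extend, at the level of conformal blocks, the formula that expresses maximally violating AdS$_3$ amplitudes through Liouville theory. For every simple Lie algebra and every genus, Toda blocks without degenerate fields are the WZW blocks of one definite homological degree in the sector of winding $(2g-2+n)\rho^\vee$.

## 1 Introduction

Strings in AdS$_3$ with NS-NS flux are described by the $SL(2,\mathbb R)$ WZW model, whose spectrum contains spectrally flowed representations [1]. The flow parameter counts the winding of a string, and interactions need not conserve it. On the sphere, a correlator of $n$ long strings can change the total winding by at most $n-2$ units [2].

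When this bound is saturated, the correlator is a Liouville correlator with no additional insertions:

$$X_n\propto\prod_{i}\frac{\Gamma(-j_i-\bar m_i)}{\Gamma(1+j_i+m_i)}\prod_{i<j}z_{ij}^{\beta_{ij}}\bar z_{ij}^{\bar\beta_{ij}}\Big\langle\prod_i V_{\alpha_i}(z_i)\Big\rangle_{\rm L}.\tag{1}$$

This formula was conjectured by Ribault [3] and derived with free fields by Giribet [4]. Hikida and Schomerus [5] obtained it from the path integral. They also treated genus $g$, where $S$ units of violation leave $n+2g-2-S$ degenerate Liouville fields. More recently, following the conjectures of [6], all flowed $SL(2,\mathbb R)$ correlators on the sphere were reduced to unflowed ones [7, 8]. The description of spectral flow by bundles, which applies to any group, is reviewed and developed in [9].

Less is known in higher rank. The direct extension of the relation between the KZ and null-vector equations meets an obstruction for $\mathfrak{sl}_3$ [10], while path integral reductions to $\mathcal W$-algebra correlators were obtained in [11]. To our knowledge, the allowed windings have not been determined.

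The aim of this paper is to find the maximal violation, and the counterpart of (1), for every simple Lie algebra and every genus. The total winding is now a coweight $\omega$, which we may take dominant. We prove that, for generic spins, conformal blocks can exist if and only if

$$\langle\theta,\omega\rangle\le n+g-1\qquad\text{and}\qquad\langle\alpha_a,\omega\rangle\le n+g-2\ \text{ for every simple root }\alpha_a,\tag{2}$$

where $\theta$ is the highest root.

The natural sector for a Toda version of (1) is $\omega=(2g-2+n)\rho^\vee$. It violates (2), except for $\mathfrak{sl}_2$ on the sphere and for the $\mathfrak{sl}_3$ three-point function on the sphere. The naive extension of (1) is therefore false. We prove that a correct extension holds in all cases, with all descendants included, once the gauge zero modes are taken into account by Lie algebra homology. This second result is a concrete form, at arbitrary non-critical level, of a relation between Whittaker coefficients and $\mathcal W$-algebras that is familiar from the geometric Langlands program [12, 13].

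## 2 Worldsheet conformal field theory for a simple group

Let $\mathfrak g=\mathfrak n_-\oplus\mathfrak h\oplus\mathfrak n$ be a complex simple Lie algebra, with Borel subalgebras $\mathfrak b_\pm$, root vectors $E_\beta$, Weyl group $W$, and Coxeter and dual Coxeter numbers $h,h^\vee$. We denote the Weyl vector and covector by $\rho,\rho^\vee$, and write $\operatorname{ht}\beta=\langle\beta,\rho^\vee\rangle$. With $(\theta,\theta)=2$, the current algebra is

$$[x_m,y_p]=[x,y]_{m+p}+km\,(x,y)\,\delta_{m+p,0}.$$

The AdS$_3$ string corresponds to $\mathfrak g=\mathfrak{sl}_2$ and $k=-k_{\rm AdS}$.

We say that a $\mathfrak g$-module $M$ has *spin* $\lambda\in\mathfrak h^*$ if the centre $Z(\mathfrak g)$ of $U(\mathfrak g)$ acts on it as on the Verma module of highest weight $\lambda-\rho$. For $\mathfrak{sl}_2$, $\langle\lambda,\alpha^\vee\rangle=\pm(2j+1)$. Let $\hat M$ be the affine module induced from $M$, with the positive modes annihilating $M$. Its subspace of level $\ell$ is $\hat M_\ell=F_\ell\otimes M$, where $F_\ell$ is a finite-dimensional $\mathfrak g$-module with weights in the root lattice. Our vanishing statements for $\hat M$ also hold for its quotients.

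A field with winding $\omega_i$, a coweight, is a state of $\hat M_i$ on which the physical modes act as

$$E^{\rm phys}_{\beta,m}=E_{\beta,m+\langle\beta,\omega_i\rangle},\qquad H^{\rm phys}_m=H_m+k(H,\omega_i)\delta_{m,0}.$$

Insert $n\ge1$ such fields at the points of $D=z_1+\dots+z_n$ on a surface $\Sigma$ of genus $g$, with local coordinates $t_i$. We assume $2g-2+n>0$. For $g\ge1$ we allow a *twist*, that is, a flat bundle for the Cartan torus, with associated line bundles $L^0_\beta$. Put

$$L_\beta=L^0_\beta\Big(\sum_i\langle\beta,\omega_i\rangle z_i\Big),\qquad \mathcal A=(\mathfrak h\otimes\mathcal O)\oplus\bigoplus_\beta L_\beta E_\beta,\qquad\omega=\sum_i\omega_i,$$

so that $\deg L_\beta=\langle\beta,\omega\rangle$.

The Ward identities form the Lie algebra $\mathfrak g_{\rm out}=H^0(\Sigma\setminus D,\mathcal A)$. It acts on $V=\bigotimes_i\hat M_i$ through Laurent expansions. A section that is regular at $z_i$ acts there by non-negative modes, and one that vanishes at $z_i$ acts by positive modes. A constant $H\in\mathfrak h$ acts as

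$$\sum_iH_0^{(i)}+k(H,\omega).\tag{3}$$

Since $\mathfrak g_{\rm out}$ is perfect, its lift to the central extension is unique. A *conformal block* is a linear functional on $V$ that vanishes on $\mathfrak g_{\rm out}V$. For an $\mathfrak h$-stable subalgebra $\mathfrak s$, we define $\mathcal A_{\mathfrak s}$ and $\mathfrak s_{\rm out}$ in the same way.

We will need two algebraic facts. The first is the Casselman–Osborne lemma [14]. Let $x$ be a coweight, dominant for the positive system that defines $\rho$, and let $\mathfrak u_x$ be spanned by the $E_\beta$ with $\langle\beta,x\rangle>0$. If $M$ has spin $\lambda$, then

$$\prod_{w\in W}\big(x-\langle w\lambda+\rho,x\rangle\big)=0\quad\text{on }M/\mathfrak u_xM.\tag{4}$$

Filtering $F_\ell$ by the eigenvalues of $x$ shows that, on $\hat M_\ell/\mathfrak u_x\hat M_\ell$, the operator $x$ is annihilated by a polynomial whose roots differ from those of (4) by integers.

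The second concerns an $\mathfrak{sl}_2$-triple $(\mathsf e,\mathsf h,\mathsf f)$ acting on a vector space. From $[\mathsf e,\mathsf f^p]=p(\mathsf h+p-1)\mathsf f^{p-1}$ one finds by induction that $\mathsf f^p\mathsf e^p\equiv(-1)^pp!\,\mathsf h(\mathsf h+1)\cdots(\mathsf h+p-1)$ modulo $\mathsf e\,U(\mathfrak{sl}_2)$. Hence

$$\mathsf e^pv=0\quad\Longrightarrow\quad\mathsf h(\mathsf h+1)\cdots(\mathsf h+p-1)\,v\in\operatorname{im}\mathsf e.\tag{5}$$

## 3 Maximal violation of the winding number

Choose the positive roots so that $\omega$ is dominant, and put $\nu=n+g-1\ge1$. Let $M_i$ have spin $\lambda_i$. We call the spins *generic* if the following conditions hold.

- **(G1)** For at least one $i$, say $i=1$, we have $mk+\langle\lambda_1,\beta^\vee\rangle\notin\mathbb Z$ for all roots $\beta$ and all integers $m\ge1$.
- **(G2)** We have $\sum_i\langle w_i\lambda_i+\rho,\varpi\rangle+\nu k(\varpi,\varpi)\notin\mathbb Z$ for all $w_i\in W$ and all minuscule fundamental coweights $\varpi$.

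For long strings in AdS$_3$, the numbers $2j_i+1$ are imaginary, and both conditions hold unless a signed sum of them vanishes.

We begin with a local statement. *Let $\gamma$ be any root other than a short root of $G_2$, and let $m\ge1$. Under (G1), the mode $\mathsf e=E_{\gamma,m}$ acts surjectively on $\hat M_1$.*

To prove it, write $M=M_1$, fix $\ell$, and let $R=\hat M_\ell/\mathsf e\hat M_{\ell+m}$. We have $\mathsf e^p\hat M_\ell=0$ for $p=\ell+1$. The mode $\mathsf e$ belongs to a triple with

$$\mathsf h=\gamma^\vee_0+mk_\gamma,\qquad k_\gamma=2k/(\gamma,\gamma)\in\{k,2k\}.$$

By (5), $\gamma_0^\vee$ is annihilated on $R$ by a polynomial with roots in $-mk_\gamma+\mathbb Z$.

The grading of $\mathfrak g$ by $\gamma^\vee$ has degrees between $-2$ and $2$. The zero modes of $\mathfrak u=\mathfrak u_{\gamma^\vee}$ therefore commute with $\mathsf e$ and act on $R$. For $E_\beta\in\mathfrak u$, the representation theory of $\mathfrak{sl}_2$ provides $y\in\mathfrak g$ of degree $-1$ or $0$ with $[E_\gamma,y]=E_\beta$. As $(E_\gamma,y)=0$, we get $[\mathsf e,y_{-m}]=E_{\beta,0}$, and so

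$$(\operatorname{ad}\mathsf e)^p\,(y_{-m})^p=p!\,E_{\beta,0}^p .$$

Apply this to a vector of $\hat M_\ell$. One term on the left ends in $\mathsf e^p$ and vanishes, and all the others begin with $\mathsf e$. Thus $E_{\beta,0}^p=0$ on $R$.

A sufficiently long product of elements of $\mathfrak u$ has large degree, so each Poincaré–Birkhoff–Witt (PBW) monomial in its expansion contains an exponent $\ge p$. Such products annihilate $R$. Consequently $R\ne0$ would imply $R/\mathfrak uR\ne0$.

But $R/\mathfrak uR$ is a quotient of $\hat M_\ell/\mathfrak u\hat M_\ell$. By (4), $\gamma_0^\vee$ is annihilated on it by a second polynomial, with roots in $\langle W\lambda_1,\gamma^\vee\rangle+\mathbb Z$. The two polynomials are coprime by (G1). Hence $R=0$, which proves the statement.

This has a global consequence. *If $L_\gamma(-D)$ has a non-zero section $s$, with $\gamma$ as above, then there are no blocks.*

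Indeed, write $sE_\gamma=\xi_1+\xi'$, where $\xi_1$ acts on $\hat M_1$ and $\xi'$ acts on the other factors. Near $z_1$ we have $s=c\,t^me^{\phi(t)}$, with $c\neq0$, $m\ge1$ and $\phi(0)=0$. The operator $\exp(\phi\gamma^\vee/2)$ is well defined on $\hat M_1$ and conjugates $cE_{\gamma,m}$ into $\xi_1$, so $\xi_1$ is surjective. The operator $\xi'$ lowers the level and is locally nilpotent. Given $v_0\otimes v'\in V$, choose $v_q$ with $\xi_1v_{q+1}=v_q$. Then

$$v_0\otimes v'=(\xi_1+\xi')\sum_{q\ge0}(-1)^qv_{q+1}\otimes\xi'^{\,q}v',$$

where the sum is finite. Therefore $V=\mathfrak g_{\rm out}V$.

If $\langle\theta,\omega\rangle>\nu$, then $L_\theta(-D)$ has degree at least $g$ and has a non-zero section. This proves that the first inequality in (2) is necessary.

Suppose now that the first inequality holds and the second fails. Then $\omega=\nu\varpi$ for a minuscule fundamental coweight $\varpi$, and in particular $\mathfrak g\ne G_2$. For every root $\beta$ of $\mathfrak u=\mathfrak u_\varpi$, the bundle $L_\beta(-D)$ has degree $g-1$, so its $H^0$ and $H^1$ have the same dimension. If one of these bundles has a non-zero section, there are no blocks. Otherwise all the $H^1$ vanish, and evaluation at $D$ gives a surjection

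$$H^0(\mathcal A_{\mathfrak u})\longrightarrow\mathfrak u^{\oplus n}.\tag{6}$$

Assume that a non-zero block $B$ exists. Filter $V$ by the number of negative modes, and let $d$ be the first degree in which $B$ is non-zero. To leading order, an element of $\mathfrak g_{\rm out}$ acts by multiplication by its polar part. Thus $B$ induces a non-zero functional $\bar B$ on

$$\operatorname{Sym}^dH^1(\mathcal A)\otimes\bigotimes_iM_i .$$

It is invariant under $H^0(\mathcal A)$, which acts on the first factor by the adjoint action and on the others by evaluation, with the shift (3).

The first factor is finite-dimensional and has an integer grading by $\varpi$, which $H^0(\mathcal A_{\mathfrak u})$ raises. Choose a homogeneous $\sigma$ of maximal grade $q$ such that $\bar B(\sigma\otimes\,\cdot\,)\ne0$. This functional is annihilated by $H^0(\mathcal A_{\mathfrak u})$. By (6), it descends to $\bigotimes_iM_i/\mathfrak uM_i$. It is also annihilated by

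$$\sum_i\varpi^{(i)}+\nu k(\varpi,\varpi)+q.$$

Together with (4), this contradicts (G2). Both inequalities in (2) are therefore necessary, for every twist.

We turn to existence. Take $M_i$ to be a Verma module, of arbitrary spin, for a Borel subalgebra $\mathfrak b_i\subset\mathfrak g$. For $\mathfrak{sl}_2$, the choice of $\mathfrak b_i$ is the variable $y_i$ of [6]. Let $\mathcal A'\subset\mathcal A$ be the sheaf of sections whose value at $z_i$ lies in $\mathfrak b_i$.

The module $V$ is induced from $\bigoplus_i(\mathfrak b_i+t_i\mathfrak g[[t_i]])$. The intersection of this subalgebra with $\mathfrak g_{\rm out}$ is $H^0(\mathcal A')$, and the quotient of the loop algebra by their sum is $H^1(\mathcal A')$. If $H^0(\mathcal A')=0$, the PBW and Riemann–Roch theorems give

$$V/\mathfrak g_{\rm out}V\cong\operatorname{Sym}H^1(\mathcal A'),\qquad\dim H^1(\mathcal A')=(g-1)\dim\mathfrak g+n\dim\mathfrak n,\tag{7}$$

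and the product of the highest weight vectors maps to $1$. The vanishing of $H^0(\mathcal A')$ is an open condition. It is enough to achieve it for one choice of the $\mathfrak b_i$.

Let $\mathfrak m$ be the centraliser of $\omega$ if $g=0$, and let $\mathfrak m=\mathfrak h$ if $g\ge1$. Decompose $\mathfrak g=\mathfrak u_-\oplus\mathfrak m\oplus\mathfrak u$ with $\mathfrak u\subset\mathfrak n$. A generic line bundle of degree $d$ has $\max(0,d+1-g)$ independent sections. Thus, for generic twist, (2) gives

$$H^0(\mathcal A)=\mathfrak m\oplus H^0(\mathcal A_{\mathfrak u}),\qquad H^0(\mathcal A_{\mathfrak u}(-D))=0,\qquad\dim H^0(L_{\alpha_a})\le n-1.\tag{8}$$

We rescale the local frames so that the sections in $\mathfrak m$ have the same value at every $z_i$.

Choose Borel subalgebras $\mathfrak b_i'$ of $\mathfrak m$ whose intersection is the centre of $\mathfrak m$. If $\mathfrak m\ne\mathfrak h$, then $n\ge3$, and three generic ones suffice. For each simple root $\alpha_a$ of $\mathfrak u$, choose $(x_{1a},\dots,x_{na})\in\mathbb C^n$ that is not the list of values of a section of $L_{\alpha_a}$. This is possible by (8). Set

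$$x_i=\sum_ax_{ia}E_{\alpha_a},\qquad\mathfrak b_i=e^{\operatorname{ad}x_i}(\mathfrak b_i'\oplus\mathfrak u_-).$$

Let $y+\xi\in H^0(\mathcal A')$, with $y\in\mathfrak m$ and $\xi\in H^0(\mathcal A_{\mathfrak u})$. Then

$$e^{-\operatorname{ad}x_i}\big(y+\xi(z_i)\big)\in(\mathfrak m\oplus\mathfrak u)\cap(\mathfrak b_i'\oplus\mathfrak u_-)=\mathfrak b_i'.$$

The $\mathfrak m$-component of this vector is $y$, so $y$ is central in $\mathfrak m$. Its $E_{\alpha_a}$-component gives $\xi_a(z_i)+\alpha_a(y)x_{ia}=0$ for all $i$. By our choice of $x_{ia}$, this forces $\alpha_a(y)=0$, and so $y=0$. It follows that $\xi$ vanishes on $D$, and $\xi=0$ by (8).

We have proved the selection rule:

> *If the spins are generic and $\omega$ violates (2), every conformal block vanishes, whatever the modules $M_i$ and the twist. If $\omega$ obeys (2), then for generic twist, Verma modules for generic Borel subalgebras have blocks that are non-zero on the primaries. This holds for all levels and spins, and the blocks form the dual of (7).*

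A slightly weaker bound needs no assumption on the modules. Suppose $\langle\theta,\omega\rangle\ge n+g+1$. Then $L_\theta(-D)$ has a non-zero section $s$ with $q\ge1$ zeros outside $D$, counted with multiplicity. The Laurent expansions of $\mathsf e=sE_\theta$ and $\mathsf f=s^{-1}E_{-\theta}$ generate a triple with

$$\mathsf h=\sum_i\theta_0^{\vee(i)}+k\big(\langle\theta,\omega\rangle-q\big).$$

A block satisfies $B\circ\mathsf e=0$ and, by (3), $B\circ\mathsf h=-qkB$. Since $\mathsf e$ is locally nilpotent, (5) shows that $B\neq0$ requires $qk\in\mathbb Z_{\ge0}$. Hence

$$k\notin\mathbb Q_{\ge0}\quad\Longrightarrow\quad\text{non-zero blocks require }\langle\theta,\omega\rangle\le n+g,\text{ for arbitrary }M_i.\tag{9}$$

For $\mathfrak{sl}_N$, the total winding is a list of $N$ integers, defined up to a common shift. The rule (2) says that the largest and smallest entries differ by at most $n+g-1$, and that equality requires at least three distinct entries.

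For $\mathfrak{sl}_2$, the rule is $|\Delta\omega|\le n+g-2$. This is the bound of [2] when $g=0$. For $g\ge1$ it is smaller than the value $n+2g-2$ allowed by the counting of zeros in [5]. There is no conflict: in the intermediate range there is no block at any fixed twist, but a correlator may still be a distribution in the twist.

## 4 Winding violating amplitudes and Toda theory

Formula (1) arises because the current $J^+$ is forced to be a multiple of a fixed form without zeros. In general, the current of a simple root is a section of $\mathcal K\otimes L_{\alpha_a}^{-1}$, where $\mathcal K=K(D)$ and $K$ is the canonical bundle. All these currents are frozen in this way when

$$L_\beta=\mathcal K^{\operatorname{ht}\beta},\qquad\omega=(2g-2+n)\rho^\vee.\tag{10}$$

This winding obeys (2) only if $g=0$ and $(h-2)(n-2)\le1$. These are the two exceptions mentioned in the introduction. We now show what replaces the ordinary blocks in the sector (10).

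Assume $\kappa=k+h^\vee\ne0$, and use the frames $(dt_i/t_i)^{\operatorname{ht}\beta}$. Any distribution of the total winding among the $n$ fields gives the same bundle, for a suitable twist, with frames that differ by regular Cartan gauge transformations.

We work in the $\mu$-basis, in which the simple root generators have fixed eigenvalues. Let $\psi$ be the character of $\mathfrak n$ with $\psi(E_{\alpha_a})=1$. Write $\psi=(f,\cdot)$, with $f$ a sum of negative simple root vectors. Let $Q=U(\mathfrak g)\otimes_{U(\mathfrak n)}\mathbb C_\psi$, with generator $v$, and let $Q_\lambda$ be its quotient of spin $\lambda$. By Kostant [15], $Q$ is free over $Z(\mathfrak g)$, and its vectors on which $\mathfrak n$ acts by $\psi$ are exactly $Z(\mathfrak g)v$.

The relevant gauge zero modes form the Lie algebra $\mathfrak a=H^0(\mathcal A_{\mathfrak n})$, of dimension

$$r=\sum_{\beta>0}\big[(2g-2+n)\operatorname{ht}\beta+1-g\big].$$

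In a path integral, each of them produces a delta function. For $\mathfrak{sl}_2$ on the sphere these are the $r=n-1$ delta functions in eq. (2.17) of [5]. Multiplication by $\mu$ on the derivatives of $\delta(\mu)$ has no cokernel and a one-dimensional kernel. This suggests that the coefficient of $r$ delta functions is described by the homology $H_r(\mathfrak g_{\rm out},V)$, whereas ordinary blocks are dual to $H_0$. We will compute all these homology groups.

We use two standard results.

**(A) Drinfeld–Sokolov reduction** ([16], chapter 15; [17]). Add ghosts $b_\alpha,c^\alpha$ for $\alpha>0$, and take the stress tensor $T_{\rm Sug}+\partial\rho^\vee+T_{\rm gh}$. The fields $E_\beta$, $b_\alpha$, $c^\alpha$ then have weights $1-\operatorname{ht}\beta$, $1-\operatorname{ht}\alpha$, $\operatorname{ht}\alpha$. Let $\hat x$ be the current $x$ plus the ghost bilinear that implements $\operatorname{ad}x$ followed by projection to $\mathfrak n$. The BRST operator satisfies

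$$\{d,b_\alpha\}=\hat E_\alpha-\psi(E_\alpha).$$

The modes of the $\hat x$ with $x\in\mathfrak b_-$, and of the $c^\alpha$, close into a centrally extended Lie superalgebra $\mathfrak l$. These fields generate a $d$-stable vertex subalgebra, whose closed elements of ghost number zero form the Toda chiral algebra $\mathcal W$. The algebra $\mathcal W$ is freely generated by fields

$$W^{(j)}=p_j(f+\hat J)+\text{terms with derivatives}.$$

Here $p_j$ are the basic invariants of $\mathfrak g$, of degrees $s_j\ge2$, and $\hat J$ is the $\mathfrak b_+$-valued field whose components are the $\hat x$.

**(B) Global modes** ([16], §9.3). A field of weight $s$ and a section of $K^{1-s}$ over $\Sigma\setminus D$ define a global mode, namely the sum of their residues at the $z_i$. For a non-primary field this includes corrections by fields of lower weight. If a vertex algebra is generated by fields whose modes close into a Lie superalgebra, the images of the global modes of these generators span the images of all global modes.

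With the weights in (A), the global modes of the currents form precisely $\mathfrak g_{\rm out}$ for the bundle (10). We number all modes according to the weight of the field, which agrees with our choice of frames.

Let $V=\hat Q^{\otimes n}$, and let $C$ be its tensor product with $n$ ghost Fock spaces. The ghost ground state $|0\rangle$ has ghost number zero and is annihilated by $b_m$ for $m\ge0$ and by $c_m$ for $m>0$. The state $\Omega=(v\otimes|0\rangle)^{\otimes n}$ is $d$-closed and is annihilated by the positive modes $\mathfrak l_{>0}$.

Let $\mathfrak l_{\rm out}$ be the global modes of the generators of $\mathfrak l$. For a generator of weight $s\ge1$,

$$H^0(\mathcal K^{1-s}(-D))=0,\qquad H^1(\mathcal K^{1-s}(-D))=H^0(\mathcal K^s)^*.\tag{11}$$

The first equation says that $\mathfrak l_{\rm out}\cap\mathfrak l_{>0}=0$. The second describes the modes that remain modulo $\mathfrak l_{\rm out}+\mathfrak l_{>0}$. By (B), $d$ preserves $\mathfrak l_{\rm out}C$, so $\mathcal X=C/\mathfrak l_{\rm out}C$ is a complex. We compute its cohomology in two ways.

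*The WZW side.* First divide $C$ only by the global modes $\mathfrak c_{\rm out}$ of the $c$ ghosts. These form the annihilator of $\mathfrak n_{\rm out}$ under the residue pairing.

Since $H^1(\mathcal A_{\mathfrak n})=0$, the global modes $b(\eta)$, $\eta\in\mathfrak n_{\rm out}$, supply all the $b$ creation operators. They also include the $r$ modes $b(\mathfrak a)$, which are dual to the $c$ creation operators that survive the quotient. Hence

$$C/\mathfrak c_{\rm out}C=\Lambda^\bullet(\mathfrak n_{\rm out})\otimes V,$$

where $\Lambda^p$ has ghost number $r-p$. The state $\Omega$ becomes $\xi_1\wedge\dots\wedge\xi_r\otimes v^{\otimes n}$, for a basis $\xi_1,\dots,\xi_r$ of $\mathfrak a$.

Projection onto $\Lambda^0$ is a conformal block of the ghost system. By (B), it is annihilated by the global modes of the ghost bilinears. The global modes of $\hat x$ therefore act on $\Lambda^0\otimes V$ as those of $x$, with no additive constant. Their commutators with $b(\eta)$ then fix their action on every $\Lambda^p\otimes V$. For $x\in\mathfrak n$ it is the usual action. For $x\in\mathfrak b_-$ it is the action defined by the identification $\mathfrak n_{\rm out}=\mathfrak g_{\rm out}/\mathfrak b_{-,\rm out}$.

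By (B), $d$ descends to $C/\mathfrak c_{\rm out}C$. It annihilates $\Lambda^0\otimes V$, which has the top ghost number. Moreover $\{d,b(\eta)\}=\hat\eta$, because the term involving $\psi$ is the sum of the residues of a one-form. This is Cartan's formula, so $d$ is the Chevalley boundary operator of $\mathfrak n_{\rm out}$. Dividing by the rest of $\mathfrak l_{\rm out}$, we find

$$\mathcal X=\big(\Lambda^\bullet(\mathfrak g_{\rm out}/\mathfrak b_{-,\rm out})\otimes V\big)_{\mathfrak b_{-,\rm out}},$$

which is the relative Chevalley complex.

The module $V$ is induced from $\bigoplus_i(\mathfrak n+t_i\mathfrak g[[t_i]])$, and this subalgebra meets $\mathfrak b_{-,\rm out}$ trivially by (11). So $V$ is free over $U(\mathfrak b_{-,\rm out})$, and so is its tensor product with any module. The Hochschild–Serre spectral sequence of the subalgebra $\mathfrak b_{-,\rm out}$ [18] collapses and gives

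$$H^q(\mathcal X)=H_{r-q}(\mathfrak g_{\rm out},V).\tag{12}$$

*Removing the constrained fields.* Let $P_\ell\subset C$ be the span of the states of total level $\ell$ created from $\Omega$ by negative modes of $\hat E_\alpha$ and $b_\alpha$, $\alpha>0$. On these modes, $d$ sends $b_{\alpha,m}$ to $\hat E_{\alpha,m}$. They thus form a contractible differential Lie superalgebra, and $P_\ell$ is acyclic for $\ell>0$.

By the PBW theorem, $C$ is freely obtained from $\bigoplus_\ell P_\ell$ by acting with ordered monomials in the non-positive modes of $\mathfrak l$. Let $C_\ell$ be the $\mathfrak l$-submodule generated by $P_0,\dots,P_\ell$. It contains all states of level at most $\ell$. Positive modes therefore map $P_\ell$ into $C_{\ell-1}$, and

$$C_\ell/C_{\ell-1}\cong C_0\otimes P_\ell$$

as differential $\mathfrak l$-modules.

By (11), these quotients are free over $U(\mathfrak l_{\rm out})$, so taking coinvariants preserves the exact sequences of the filtration. With $\mathcal Y=C_0/\mathfrak l_{\rm out}C_0$, the complex $\mathcal X$ acquires an increasing exhaustive filtration with quotients $\mathcal Y\otimes P_\ell$. These are acyclic for $\ell>0$. Hence

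$$H^q(\mathcal X)=H^q(\mathcal Y).\tag{13}$$

*The Toda side.* Filter $\mathcal Y$ by assigning degree $s$ to every mode of a generator of weight $s$. Commutators lower this degree. By (11),

$$\operatorname{gr}\mathcal Y=\mathbb C\big[f+H^0(\mathcal A_{\mathfrak b_+}\otimes\mathcal K)\big]\otimes\Lambda^\bullet\mathfrak a^* .$$

The term $\partial c$ in the BRST variation of $\hat x$ has lower degree and drops out. What remains is the Chevalley differential for the action of $\mathfrak a$ by conjugation.

Kostant's slice theorem [15] says that $\exp\mathfrak n$ acts freely on $f+\mathfrak b_+$, and that there is a homogeneous affine slice $\mathcal S$, with coordinates $p_j$, for which $\exp\mathfrak n\times\mathcal S\to f+\mathfrak b_+$ is an isomorphism. By homogeneity, we can twist this isomorphism by $\mathcal K$ and take global sections:

$$f+H^0(\mathcal A_{\mathfrak b_+}\otimes\mathcal K)\cong\exp\mathfrak a\times\mathcal B,\qquad\mathcal B=\bigoplus_jH^0(\mathcal K^{s_j}).$$

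The cohomology of $\mathfrak a$ with coefficients in $\mathbb C[\exp\mathfrak a]$ is the de Rham cohomology of an affine space. Thus the cohomology of $\operatorname{gr}\mathcal Y$ is $\mathbb C[\mathcal B]$, in ghost number zero. The filtration is exhaustive and bounded below, so

$$H^q(\mathcal Y)=0\quad(q\ne0),\qquad\operatorname{gr}H^0(\mathcal Y)=\mathbb C[\mathcal B].\tag{14}$$

Let $\mathbb M$ be the universal Verma module of $\mathcal W$. It is generated by a vector that the positive modes annihilate and on which the zero modes $W_0^{(j)}$ act as independent commuting variables [19]. Sending this vector to $v\otimes|0\rangle$ and using (B), we obtain a filtered map

$$\mathbb M^{\otimes n}/\mathcal W_{\rm out}\mathbb M^{\otimes n}\longrightarrow H^0(\mathcal Y),\tag{15}$$

where $\mathcal W_{\rm out}$ denotes the global modes of $\mathcal W$.

On the left, commutators and the corrections in (B) produce only terms of lower degree. By (11), the associated graded space is therefore a quotient of $\mathbb C[\mathcal B]$, with generators given by modes of the $W^{(j)}$. By (A), the leading terms of these modes in $\mathcal Y$ are the corresponding coefficients of $p_j(f+\hat J)$. These are the coordinates on $\mathcal B$ in (14). The composition

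$$\mathbb C[\mathcal B]\twoheadrightarrow\operatorname{gr}\big(\mathbb M^{\otimes n}/\mathcal W_{\rm out}\mathbb M^{\otimes n}\big)\longrightarrow\operatorname{gr}H^0(\mathcal Y)=\mathbb C[\mathcal B]$$

is thus the identity, and (15) is an isomorphism.

*Fixing the spins.* The state $W_0^{(j)}(v\otimes|0\rangle)$ is closed and has level and ghost number zero. It therefore equals $\zeta_jv\otimes|0\rangle$ for some $\zeta_j\in Z(\mathfrak g)$. The leading term of $\zeta_j$ is $p_j$, so the $\zeta_j$ freely generate $Z(\mathfrak g)$. Let $\mathbb M_\lambda$ be the Verma module whose zero modes take the values of the $\zeta_j$ at spin $\lambda$.

All the maps above are linear over $Z(\mathfrak g)^{\otimes n}$. On $\mathbb C[\mathcal B]$, the $i$-th copy of $\zeta_j$ acts by multiplication by the value of the $j$-th differential at $z_i$. These are independent linear coordinates, because $H^1(\mathcal K^{s}(-D))=0$ for $s\ge2$. Hence $H^0(\mathcal Y)$ is free over $Z(\mathfrak g)^{\otimes n}$.

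The Chevalley complex of $V$ also consists of free $Z(\mathfrak g)^{\otimes n}$-modules and is bounded below. Specialising the spins therefore commutes with taking homology. Combining (12)–(15), we arrive at the second result:

> *For every simple $\mathfrak g$, every $k\ne-h^\vee$, every genus with $n\geq1$ and $2g-2+n>0$, and arbitrary spins, the sector (10) satisfies*
>
> $$H_p\Big(\mathfrak g_{\rm out},\bigotimes_i\hat Q_{\lambda_i}\Big)\cong\begin{cases}\Big(\bigotimes_i\mathbb M_{\lambda_i}\Big)\Big/\mathcal W_{\rm out}\Big(\bigotimes_i\mathbb M_{\lambda_i}\Big),&p=r,\\[2mm]0,&p\ne r.\end{cases}\tag{16}$$
>
> *The product of the Toda primaries corresponds to $\xi_1\wedge\dots\wedge\xi_r\otimes v^{\otimes n}$, and Toda descendants correspond to their BRST representatives.*

The dual of the first line of (16) is the space of $n$-point Toda conformal blocks, with no degenerate insertions. The stress tensor in (A) gives the central charge and the weights

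$$c=\operatorname{rank}\mathfrak g-\frac{12}{\kappa}(\rho-\kappa\rho^\vee)^2,\qquad\Delta_\lambda=\frac{(\lambda,\lambda)-(\rho-\kappa\rho^\vee)^2}{2\kappa}.$$

Let us compare with (1). For $\mathfrak{sl}_2$ and $\kappa=-b^{-2}$, we get $c=1+6(b+b^{-1})^2$ and $\Delta=\alpha(b+b^{-1}-\alpha)$, with $\alpha=b(j+1)+1/(2b)$. This is the dictionary of [3, 4].

On the sphere, our frames assign the winding $\rho^\vee$ to each field, with the remaining $-2\rho^\vee$ carried by $K$. Redistributing the winding affects only the free Cartan bosons [3]. For states of Cartan charges $m_i$, it produces the factor $\prod_{i<j}z_{ij}^{\beta_{ij}}$, with

$$\beta_{ij}=\langle m_i,\omega_j-\rho^\vee\rangle+\langle m_j,\omega_i-\rho^\vee\rangle+k\big[(\omega_i,\omega_j)-(\rho^\vee,\rho^\vee)\big].$$

For $\mathfrak{sl}_2$, set $k=-k_{\rm AdS}$ and $\omega_i=-w_i\rho^\vee$, so that $\sum_iw_i=2-n$. Then

$$\beta_{ij}=\tfrac12k_{\rm AdS}(1-w_iw_j)-m_i-m_j-m_iw_j-m_jw_i,$$

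which is the exponent in (1). The Gamma functions in (1) belong to the transform from the $\mu$-basis to the $m$-basis [5].

## 5 Conclusions

The inequalities (2) give the sharp limit on winding violation for generic spins, for every simple Lie algebra and every genus. Geometrically, the allowed dominant windings fill the alcove of level $n+g-1$, with its non-zero minuscule vertices removed. For $\mathfrak{sl}_2$ on the sphere, the alcove is the interval $[0,n-1]$, and removing its endpoint gives the familiar bound $n-2$.

Equation (16) extends the chiral content of (1) to the same generality, and its proof uses neither screening integrals nor analytic continuation. In AdS$_3$ at tree level, the sector of maximal violation and the sector in which Liouville theory appears without degenerate fields coincide. In higher rank or higher genus they generally differ. Toda theory then appears beyond the bound, where ordinary blocks of generic spin vanish, and is found in homological degree $r$.

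Both results concern conformal blocks. We have not constructed the non-chiral structure constants of higher-rank non-compact models, nor carried out the integrals over moduli. Sharpness of (2) was proved with Verma modules for generic Borel subalgebras, and particular families of representations may obey stronger rules. For non-generic spins we have proved only the weaker bound (9).

## References

[1] J. Maldacena and H. Ooguri, *Strings in AdS$_3$ and the SL(2,R) WZW model. Part 1*, hep-th/0001053.

[2] J. Maldacena and H. Ooguri, *Strings in AdS$_3$ and the SL(2,R) WZW model. Part 3*, hep-th/0111180.

[3] S. Ribault, *Knizhnik–Zamolodchikov equations and spectral flow in AdS$_3$ string theory*, hep-th/0507114.

[4] G. Giribet, *Violating the string winding number maximally in Anti-de Sitter space*, arXiv:1106.4191.

[5] Y. Hikida and V. Schomerus, *The FZZ-duality conjecture: a proof*, arXiv:0805.3931.

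[6] A. Dei and L. Eberhardt, *String correlators on AdS$_3$*, arXiv:2105.12130 and arXiv:2107.01481.

[7] S. Iguri, N. Kovensky and J. H. Toro, *Solving spectral flow in AdS$_3$: from covering maps to pencils*, arXiv:2611.15070.

[8] N. M. McStay and S. Seet, *Unflowing spectral flow in AdS$_3$*, arXiv:2612.17034.

[9] N. M. McStay, R. A. Reid-Edwards and S. Seet, *Spectral flow in AdS$_3$ revisited*, arXiv:2611.06295.

[10] S. Ribault, *On $s\ell_3$ Knizhnik–Zamolodchikov equations and $W_3$ null-vector equations*, arXiv:0811.4587.

[11] T. Creutzig, Y. Hikida and P. B. Rønne, arXiv:1509.07516; T. Creutzig, N. Genra, Y. Hikida and T. Liu, arXiv:2002.12587.

[12] A. Beilinson and V. Drinfeld, *Quantization of Hitchin's integrable system and Hecke eigensheaves*, preprint.

[13] S. Raskin, *W-algebras and Whittaker categories*, arXiv:1611.04937; E. Frenkel and D. Gaiotto, arXiv:1805.00203.

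[14] W. Casselman and M. S. Osborne, Compositio Math. 31 (1975) 219.

[15] B. Kostant, *On Whittaker vectors and representation theory*, Invent. Math. 48 (1978) 101.

[16] E. Frenkel and D. Ben-Zvi, *Vertex Algebras and Algebraic Curves*, 2nd edition, AMS, 2004.

[17] J. de Boer and T. Tjin, Commun. Math. Phys. 160 (1994) 317; E. Frenkel, V. Kac and M. Wakimoto, Commun. Math. Phys. 147 (1992) 295.

[18] G. Hochschild and J.-P. Serre, *Cohomology of Lie algebras*, Ann. Math. 57 (1953) 591.

[19] T. Arakawa, *Representation theory of W-algebras*, Invent. Math. 169 (2007) 219.
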